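\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Sharpening the Floquet limitation and lifting the shear limitation\\ of time-delayed feedback control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which periodic orbits of the subcritical Hopf normal form can be stabilized by Pyragas feedback with a complex gain. At any amplitude, such a gain exists if, and only if, the unstable Floquet exponent times the delay is less than $9\gamma^2/[2(1+\gamma^2)]$, where $\gamma$ is the shear. In particular, complex gains always fail without shear. We then show that this failure is caused by the rotational symmetry of the gain. Near a simple Hopf point of an otherwise stable steady state, in any dimension, one of two explicit constant gains of rank one stabilizes every unstable orbit whose trivial multiplier is geometrically simple. This last condition is also necessary. A single input suffices, and neither shear nor nondegeneracy of the bifurcation is required.
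\end{abstract}

\maketitle

Turning an unstable periodic orbit into an attractor by weak forces is the basic task of chaos control \cite{OTT90}. The scheme of Pyragas \cite{PYR92} needs no reference signal, only the minimal period $T$ of the target. In its linear form it reads
\begin{equation}
\dot z(t)=f(z(t))+B[z(t-\tau)-z(t)],\quad \tau=nT, \label{eq:pyr}
\end{equation}
with $z\in\mathbb R^d$, a smooth vector field $f$, a positive integer $n$, and a constant real matrix $B$. The control force vanishes on the target. We call the orbit \emph{stabilized} if its trivial Floquet multiplier $1$ in (\ref{eq:pyr}) is algebraically simple and all other multipliers lie inside the unit circle. This implies orbital asymptotic stability \cite{HAL93}.

Orbits with an odd number of real multipliers above unity were long thought to be out of reach \cite{NAK97}. Fiedler \emph{et al.} \cite{FIE07} disproved this for autonomous systems. They stabilized the orbit of the subcritical Hopf normal form with a complex gain, and found the control domain in the limit of small amplitude. The bifurcations and multipliers of that example were studied further in \cite{JUS07,VER17}. Two limitations have remained. First, control is lost if the orbit is too unstable. Fiedler \cite{FIE08} gave an upper bound, with the value $9$, for the product of Floquet exponent and delay. Second, the mechanism needs \emph{shear}, i.e., a frequency that depends on amplitude. Brown, Postlethwaite, and Silber \cite{BRO11} extended it to nondegenerate Hopf bifurcations in any dimension, with feedback in both center directions, and noted that it breaks down at zero shear. Other work provides a necessary sign condition on the gain \cite{HOO12}, a design procedure for weakly unstable orbits \cite{PYR13}, and symmetric gains combined with a latency \cite{FLU11}. Generic stabilizability is known for a different scheme, with extended memory and impulsive, nonconstant gains \cite{SIE16}. In this letter we keep the scheme (\ref{eq:pyr}). We find the exact form of the first limitation for complex gains, and we remove the second.

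We begin with the model of Ref.~\cite{FIE07},
\begin{equation}
\dot z=\left[\lambda+i+(1+i\gamma)|z|^2\right]z+b[z(t-\tau)-z(t)], \label{eq:nf}
\end{equation}
where $z,b\in\mathbb C$ and $\gamma\in\mathbb R$ is the shear. For $\lambda<0$, $\gamma\lambda\ne1$, the rotating wave $z_*=\sqrt{-\lambda}\,e^{i(1-\gamma\lambda)t}$ has period $T=2\pi/|1-\gamma\lambda|$. Without control its nontrivial Floquet exponent is $-2\lambda$. Put $a=-2\lambda\tau>0$. Our first result is the following.

\emph{A complex gain $b$ which stabilizes $z_*$ in (\ref{eq:nf}) exists if, and only if,}
\begin{equation}
a<\frac92\,\frac{\gamma^2}{1+\gamma^2}. \label{eq:sharp}
\end{equation}

To prove this, we measure time in units of $\tau$ and write
\begin{equation}
g=1+\tau b=x+iy,\qquad \varepsilon=-a(x+\gamma y).
\end{equation}
The linearized equations for the real and imaginary parts of $z/z_*-1$ are autonomous. With $w=1-e^{-\Lambda}$, their characteristic function is
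\begin{equation*}
\det\begin{pmatrix}\Lambda-a+(x-1)w&-yw\\ yw-a\gamma&\Lambda+(x-1)w\end{pmatrix}=\Lambda F(\Lambda),
\end{equation*}
where $F$ is the entire function
\begin{equation}
F=\Lambda-a+2(x-1)w+(a+\varepsilon)\frac w\Lambda+|g-1|^2\frac{w^2}\Lambda. \label{eq:F}
\end{equation}
The orbit is stabilized precisely when $F$ has no zero in $\Re\Lambda\ge0$. In that half plane $F/\Lambda\to1$ as $|\Lambda|\to\infty$, uniformly for bounded parameters. Zeros therefore cannot enter it from infinity.

We shall work with $G=e^\Lambda F=G_0+G_1\Lambda+G_2\Lambda^2+\dots$, where
\begin{equation}
G_0=\varepsilon,\quad G_1=|g|^2-\frac a2+\frac\varepsilon2,\quad G_2=x-\frac a3+\frac\varepsilon6. \label{eq:taylor}
\end{equation}
On the imaginary axis we have $G(2\pi ij)=2\pi ij-a$ for integers $j\ne0$. At all other points $\Lambda=2iu\ne0$ we put $s=1-u\cot u$ and obtain from (\ref{eq:F})
\begin{align}
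G(2iu)&=2\sin^2u\,\left[2(s+\xi-x)+iQ/u\right], \label{eq:axis}\\
\xi&=\frac a4+\frac{(\varepsilon+as)(1-s)}{4u^2}, \label{eq:xi}\\
Q&=(x-s)^2+y^2-u^2+a\left(s-\tfrac12\right)+\frac\varepsilon2. \label{eq:Q}
\end{align}

We first show that (\ref{eq:sharp}) is sufficient. Regard $\varepsilon$ in (\ref{eq:F}) as an independent parameter, and set $\varepsilon=0$, $|g|^2=a/2$. Let the remaining parameters range over the connected set
\begin{equation}
0<a<9/2,\qquad a/3<x\le\sqrt{a/2}. \label{eq:set}
\end{equation}
By (\ref{eq:taylor}), $\Lambda=0$ is a zero of order exactly two. There is no other imaginary zero. Indeed, $Q=0$ now reads $u^2=sv$ with $v=s+a-2x$. Inserting this into $x=s+\xi$ gives $4v(a-x-v)=a(1+a-2x)$, that is,
\begin{equation}
(2v-a+x)^2=x^2-a,
\end{equation}
whose right hand side is negative. Hence the number of zeros with $\Re\Lambda>0$ is constant on (\ref{eq:set}). At the point $(a,x)=(2,1)$ of this set,
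\begin{equation}
F=\Lambda-2+\frac{2w}\Lambda=\Lambda\left[1-\int_0^12(1-t)e^{-\Lambda t}dt\right]. \label{eq:ref}
\end{equation}
The integral has modulus less than one for $\Re\Lambda>0$, so that number is zero.

Now assume (\ref{eq:sharp}), and choose
\begin{equation}
g_*=\sqrt{\frac a2}\;\frac{|\gamma|-i\,\mathrm{sign}\,\gamma}{\sqrt{1+\gamma^2}}. \label{eq:gstar}
\end{equation}
This gain has $\varepsilon=0$ and $|g_*|^2=a/2$, and the inequality $x>a/3$ is equivalent to (\ref{eq:sharp}). The line $\varepsilon=0$ meets the circle $|g|^2=a/2$ transversely, so $G_0,G_1$ are local coordinates for $g$ near $g_*$. Take the nearby gain with $G_0=\delta^2$ and $G_1=\delta$, for small $\delta>0$. The double zero splits into $\Lambda=\delta(\ell+o(1))$, where $G_2\ell^2+\ell+1=0$. Both roots $\ell$ have negative real part because $G_2>0$. No other zero reaches the closed right half plane for small $\delta$. Thus the orbit is stabilized.

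Next we show that (\ref{eq:sharp}) is necessary, however large or small the gain. Suppose that $F$ has no zero in $\Re\Lambda\ge0$. Since $F$ is positive for large real $\Lambda$, we have
\begin{equation}
\varepsilon=F(0)>0. \label{eq:eps}
\end{equation}
This is the sign condition of Refs.~\cite{FIE07,HOO12}. To obtain a second condition we count zeros of $\Im G$ on the imaginary axis, in the spirit of Pontryagin \cite{PON55}.

Let $\psi(u)$ be the continuous argument of $G(2iu)$ with $\psi(0)=0$. The function $F$ has a continuous logarithm in the closed right half plane which is real on the positive axis. Hence $\psi(u)=2u+\pi/2+o(1)$ as $u\to\infty$. For $j\ge1$ the value $G(2\pi ij)$ lies in the open second quadrant, so
\begin{equation}
\psi(j\pi)\in2\pi m_j+(\pi/2,\pi)
\end{equation}
with integers $m_j$. For large $j$ we have $m_j=j$.

We claim that $Q$ has at most two zeros in each interval $j\pi<u<(j+1)\pi$, $j\ge1$. There $U=u^2>\pi^2$, and $ds/du=N/u>0$ with $N=U+s^2-s\ge U-\frac14$. We may thus use $s$ as the independent variable, and find
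\begin{equation}
\frac{d^2U}{ds^2}=\frac{2U}{N^2}\left(3-2s-\frac{2U}N\right)<\frac{2U(3-2s)}{N^2}.
\end{equation}
For $s\ge0$, $U(3-2s)\le3U<(U-\frac14)^2\le N^2$. For $s<0$, both $U$ and $3-2s$ are less than $N$. In either case $d^2U/ds^2<2$. By (\ref{eq:Q}), $Q$ is strictly convex in $s$, which proves the claim.

If $m_{j+1}-m_j\ge2$, then $\psi$ would pass through four multiples of $\pi$ in such an interval, and $Q$ would have four zeros. Therefore $m_{j+1}-m_j\le1$ for all $j\ge1$. It follows that $m_1\ge1$ and $\psi(\pi)>2\pi$. In particular $\psi(u)=3\pi/2$ at some $u\in(0,\pi)$. At this point (\ref{eq:axis}) gives
\begin{equation}
x=s+\xi,\qquad Q<0, \label{eq:cross}
\end{equation}
and consequently
\begin{equation}
|g|^2<s^2+2s\xi+u^2-a\left(s-\tfrac12\right)-\frac\varepsilon2. \label{eq:R}
\end{equation}
From these relations we now deduce
\begin{equation}
x>0,\qquad 2a|g|^2<9x^2. \label{eq:key}
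\end{equation}
We use that $s/u^2=\sum_{j\ge1}2/(j^2\pi^2-u^2)$ increases on $(0,\pi)$. It starts from $1/3$ and equals $4/\pi^2$ at $u=\pi/2$, where $s=1$.

Suppose first that $0<s\le1$. Replacing $\varepsilon$ by zero does not increase $s+\xi$. It does increase the right hand side of (\ref{eq:R}), where the total coefficient of $\varepsilon$ is $s(1-s)/(2u^2)-\frac12<0$. Define $\vartheta$ by
\begin{equation*}
\frac14+\frac{s(1-s)}{4u^2}=\frac13-s\vartheta .
\end{equation*}
Since $s/u^2\ge1/3$, we have $\vartheta\le s/(4u^2)\le1/\pi^2<1/9$. The replacement yields
\begin{align*}
x&\ge s+a\left(\tfrac13-s\vartheta\right)>0,\\
|g|^2&<s^2+u^2+\tfrac a2-as\left(\tfrac13+2s\vartheta\right),
\end{align*}
and hence
\begin{align*}
9x^2-2a|g|^2>{}&9s^2(1-a\vartheta)^2-2as^2+4a^2s^2\vartheta\\
&+2a(3s-u^2)+2a^2s\left(\tfrac13-3\vartheta\right).
\end{align*}
We drop the term with $3s-u^2\ge0$, and use $s\ge s^2$ in the last term. This leaves the lower bound
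\begin{equation*}
s^2\left[9-2(1+9\vartheta)a+\left(9\vartheta^2-2\vartheta+\tfrac23\right)a^2\right].
\end{equation*}
The bracket is positive, since its discriminant as a polynomial in $a$ is $4(36\vartheta-5)<0$. This gives (\ref{eq:key}).

Suppose now that $s>1$. Then $u^2<5s/2$, and $Q<0$ implies
\begin{equation}
y^2+a\left(s-\tfrac12\right)+\frac\varepsilon2<u^2<\frac{5s}2. \label{eq:big}
\end{equation}
In particular $\varepsilon+as<2u^2$. By (\ref{eq:xi}) and (\ref{eq:cross}),
\begin{equation}
\xi<\frac a4,\qquad x>\frac{2s+2+a}4>0. \label{eq:xlow}
\end{equation}
For $a\le4$ we use $(4+a)^2\ge16a$ in (\ref{eq:xlow}) to get $x^2>a+(s-1)$. Together with (\ref{eq:big}) this gives
\begin{align*}
(9-2a)x^2&>a(9-2a)+(9-2a)(s-1),\\
2ay^2&<a(5-a)+a(5-2a)(s-1).
\end{align*}
Here $9-2a\ge5-a$ and $9-2a>a(5-2a)$. Thus $(9-2a)x^2>2ay^2$, which is (\ref{eq:key}). For $a>4$, (\ref{eq:big}) forces $s<4/3$. Then (\ref{eq:R}) and (\ref{eq:xlow}) give
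\begin{equation*}
|g|^2<s^2+\frac{5s}2<\frac{9(s+1)}4,\qquad x^2>\frac{a(s+1)}2,
\end{equation*}
and (\ref{eq:key}) follows again.

Finally, (\ref{eq:eps}) and $x>0$ mean $0<x<-\gamma y$. Therefore $x^2/|g|^2<\gamma^2/(1+\gamma^2)$, and (\ref{eq:key}) implies (\ref{eq:sharp}). This completes the proof of the first result.

At the threshold, the gain (\ref{eq:gstar}) makes $\Lambda=0$ a triple zero of $F$. Multiple roots play a similar extremal role in other delay equations \cite{MAZ21}. The supremum of stabilizable multipliers is $e^{9/2}\approx90$, approached for $n=1$ and large shear. In the original parameters, (\ref{eq:sharp}) reads
\begin{equation}
8\pi n(1+\gamma^2)|\lambda|<9\gamma^2|1-\gamma\lambda|.
\end{equation}
For $n=1$ and the value $\gamma=-10$ of Ref.~\cite{FIE07}, control is possible up to $|\lambda|=900/(9000+808\pi)\approx0.078$. It becomes possible again beyond $|\lambda|=900/(9000-808\pi)\approx0.139$, after the wave has reversed its direction. For $\gamma\ge3.09$, every orbit of the branch $\lambda<0$ can be stabilized. For $\gamma=0$, no complex gain works at any amplitude or any $n$.

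We now leave the class of complex gains, and the normal form as well. Let $L$ be a real $d\times d$ matrix with simple eigenvalues $\pm i$, all others having negative real part. Let the input vector $p\in\mathbb R^d$ lie outside the stable subspace of $L$. We call a periodic orbit $z_*$ of $\dot z=f(z)$ \emph{$\varrho$-close to the Hopf point} if
\begin{equation}
|T-2\pi|<\varrho,\qquad\max_t\|Df(z_*(t))-L\|<\varrho. \label{eq:close}
\end{equation}
This covers the small orbits of any Hopf bifurcation with linearization $L$. No crossing condition and no condition on nonlinear terms is imposed. Our second result is the following.

\emph{There are $\varrho>0$ and two row vectors $k^{(1)},k^{(2)}$, depending only on $L$ and $p$, with this property. Every $\varrho$-close orbit whose trivial multiplier is geometrically simple is either linearly stable without control, or stabilized by $B=pk^{(1)}$, $\tau=T$, or stabilized by $B=pk^{(2)}$, $\tau=2T$. The second controller may be replaced by a fixed gain of rank two with $\tau=T$.}

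The multiplicity assumption cannot be weakened. As observed by de Wolff and Schneider \cite{WOL21}, periodic solutions of the variational equation survive the feedback. A geometrically double multiplier $1$ therefore persists for every $B$.

To construct the gains, choose coordinates with $L=J\oplus L_s$, where $J$ is multiplication by $i$ in the Hopf plane $\mathbb R^2=\mathbb C$. After a complex rescaling of that plane, $p=(1,0,p_s)^{\mathsf T}$. Put $B=pk$ with $k=(k_1,k_0,0,\dots,0)$. With $\tau_0=2\pi n$ and now $w=1-e^{-\eta\tau_0}$, the characteristic function of the controlled Hopf point is
\begin{align}
\det(\eta-L+wB)&=(\eta^2+1)\,h(\eta)\det(\eta-L_s), \label{eq:hopf}\\
h(\eta)&=1+w\,\frac{k_1\eta+k_0}{\eta^2+1}.
\end{align}
The function $h$ is entire, and tends to $1$ at infinity in $\Re\eta\ge0$. We parametrize the gain by
\begin{equation}
g=h(i)=1+\tau_0b,\qquad b=(k_1-ik_0)/2. \label{eq:g2}
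\end{equation}
Here $b$ is the complex linear part of the block $B_{11}$ of $B$ in the Hopf plane, so this agrees with the earlier meaning of $g$.

For $k_0=0$ and real $\nu\ne\pm1$,
\begin{equation}
\Im h(i\nu)=k_1\nu\,\frac{1-\cos\nu\tau_0}{1-\nu^2}.
\end{equation}
Wherever this vanishes, $h(i\nu)=1$. The only possible imaginary zeros of $h$ are therefore $\pm i$, and they occur only at $k_1=-2/\tau_0$, where $g=0$. Decrease $k_1$ from $0$ to this value. No zero enters $\Re\eta>0$ on the way, and at the end point the zeros $\pm i$ are simple, with
\begin{equation}
h'(i)=(\tau_0+i)/2. \label{eq:tilt}
\end{equation}
For small complex $g$, the zero at $i$ moves to $i-2g/(\tau_0+i)+O(|g|^2)$. Along a ray in the $g$-plane it moves to the left if $\Re[g(\tau_0-i)]>0$. Since $2\pi<7$ and $4\pi>12$, this holds for the two choices
\begin{equation}
\begin{aligned}
n&=1,& g&=g_1=\delta(-1+7i),\\
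n&=2,& g&=g_2=\delta(1-12i).
\end{aligned} \label{eq:gains}
\end{equation}
Fix a sufficiently small $\delta>0$, and define $k^{(1)},k^{(2)}$ by (\ref{eq:g2}) and (\ref{eq:gains}). For both controllers, the only roots of (\ref{eq:hopf}) in $\Re\eta\ge0$ are the simple roots $\pm i$.

The same is true for $n=1$ and the rank two gain which multiplies the Hopf plane by $b=(g_2-1)/\tau_0$ and vanishes on the stable subspace. In that case the planar factor is $\eta-i+bw$ times its conjugate counterpart. At $g=0$, the function
\begin{equation*}
1+\frac{bw}{\eta-i}=1-\int_0^1e^{-(\eta-i)\tau_0t}dt
\end{equation*}
vanishes in $\Re\eta\ge0$ only at $\eta=i$, with derivative $\tau_0/2$. This zero moves to the left because $\Re g_2>0$.

The imaginary part in (\ref{eq:tilt}) is the decisive difference from complex gains. It admits the value $g_1$, whose real part is negative, whereas (\ref{eq:key}) confines complex gains to $\Re g>0$.

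It remains to pass from the Hopf point to the periodic orbits. Below, $o(1)$ refers to $\varrho\to0$, uniformly over all $\varrho$-close orbits. The uncontrolled monodromy matrix $M$ tends to $e^{2\pi L}$. A change of coordinates $I+o(1)$ therefore brings it to block form $M_1\oplus M_s$, with $M_1=I+o(1)$ on the plane and $M_s=e^{2\pi L_s}+o(1)$. By assumption, $C=M_1-I$ has rank exactly one. Write its action on $\mathbb C$ as $Cz=cz+c'\bar z$. Then $\det C=0$ gives $|c'|=|c|$, so that
\begin{equation}
\|C\|=2|c|>0. \label{eq:norm}
\end{equation}
The nontrivial eigenvalue of $M_1$ is $1+2\Re c$. If $\Re c<0$, the orbit is already linearly stable. We may thus assume $\Re c\ge0$.

Let $Y(\zeta)$ be the time-$\tau$ solution matrix of the ordinary differential equation
\begin{equation}
\dot Z=[Df(z_*(t))+(\zeta-1)B]Z,
\end{equation}
and put $\Delta(\zeta)=I-\zeta Y(\zeta)$. The nonzero eigenvalues of the linearized time-$\tau$ map of (\ref{eq:pyr}) are the reciprocals of the zeros of $\det\Delta$, with algebraic multiplicity equal to the order of the zero \cite{HAL93,KAA22}. As $\varrho\to0$, $\Delta$ converges locally uniformly to
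\begin{equation*}
\Delta_0(\zeta)=I-\zeta\exp\{\tau_0[L+(\zeta-1)B]\}.
\end{equation*}
The zeros of $\det\Delta_0$ are the numbers $e^{-\eta\tau_0}$, where $\eta$ is a root of (\ref{eq:hopf}). For our gains, the only one in $|\zeta|\le1$ is $\zeta=1$.

Near $\zeta=1$ the lower diagonal block of $\Delta$ is uniformly invertible, and the off-diagonal blocks are $O(\zeta-1)$. The Schur complement on the plane is therefore
\begin{equation}
S(\zeta)=-C_n-(\zeta-1)W+O\left((\zeta-1)^2\right).
\end{equation}
Here $C_n=M_1^n-I=nC+O(|c|^2)$ is singular, and $W$ is the planar block of $\partial_\zeta(\zeta Y)$ at $\zeta=1$. Variation of constants gives
\begin{equation}
W=I+\int_0^{\tau_0}e^{-tJ}B_{11}e^{tJ}dt+o(1).
\end{equation}
The antilinear part of $B_{11}$ averages out, so $W$ tends to multiplication by $g$. Expanding the $2\times2$ determinant, we find
\begin{equation}
\begin{aligned}
\frac{\det S(\zeta)}{\zeta-1}={}&\det W\;\tr(W^{-1}C_n)\\
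&+(\zeta-1)\left[|g|^2+o(1)+O(\zeta-1)\right].
\end{aligned} \label{eq:schur}
\end{equation}
The same expansion with $C_n=0$ shows that the zero of $\det\Delta_0$ at $1$ is double. By Rouch\'e's theorem, $\det\Delta$ has exactly two zeros in a fixed disk slightly larger than the unit disk, and both tend to $1$. One is the trivial zero $\zeta=1$. The other, $\zeta_*$, is then real. By (\ref{eq:norm}) and (\ref{eq:schur}),
\begin{equation}
\zeta_*-1=-2n\,\Re(c/g)+o(1)|c|. \label{eq:zeta}
\end{equation}
The orbit is stabilized if $\zeta_*>1$.

Write $c=c_R+ic_I$, with $c_R\ge0$. By (\ref{eq:gains}), $\Re(c/g_1)$ is a fixed positive multiple of $7c_I-c_R$, and $\Re(c/g_2)$ is a fixed positive multiple of $c_R-12c_I$. The first is negative on the sector $c_I\le c_R/10$, and the second on the sector $c_I\ge c_R/10$. By compactness, each is bounded above by a negative multiple of $|c|$ on its sector. The error in (\ref{eq:zeta}) is therefore dominated once $\varrho$ is small, however small $|c|$ may be. This completes the proof of the second result.

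For the normal form, $c$ is a positive multiple of $1+i\gamma$. The first controller then works for every $\gamma<1/7$, and the second for every $\gamma>1/12$, at small amplitude. In particular, the shear-free orbit is stabilized for small $\lambda<0$ by
\begin{equation}
\dot z=(\lambda+i+|z|^2)z-\frac1\pi\left[(1+\delta)\,\Re D+7\delta\,\Im D\right], \label{eq:example}
\end{equation}
where $D=z(t-2\pi)-z(t)$. The feedback acts on the real part of $z$ alone. The proof also covers Hopf points where the cubic coefficient vanishes altogether, and the case $c_R=0$, in which the multiplier $1$ has a Jordan block.

In conclusion, we have solved the stabilizability problem for the model of Ref.~\cite{FIE07} at all amplitudes. Condition (\ref{eq:sharp}) is necessary and sufficient for complex gains, and successful gains lie next to the explicit value (\ref{eq:gstar}). We have also shown that shear is not needed once the gain breaks the rotational symmetry. Near a simple Hopf point of an otherwise stable steady state, geometric simplicity of the trivial multiplier is the only requirement for Pyragas control with a constant gain. Two single-input controllers, computed from the linearization alone, cover all such orbits. This second result is local, and we have not estimated $\varrho$ or the admissible range of $\delta$. The analogue of (\ref{eq:sharp}) for arbitrary real gain matrices is not determined here, but (\ref{eq:example}) shows that it must be a different condition.

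\begin{thebibliography}{99}
\bibitem{OTT90} E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. {\bf 64}, 1196 (1990).
\bibitem{PYR92} K. Pyragas, Phys. Lett. A {\bf 170}, 421 (1992).
\bibitem{HAL93} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations} (Springer, New York, 1993), Chaps. 8 and 10.
\bibitem{NAK97} H. Nakajima, Phys. Lett. A {\bf 232}, 207 (1997).
\bibitem{FIE07} B. Fiedler, V. Flunkert, M. Georgi, P. H\"ovel, and E. Sch\"oll, Phys. Rev. Lett. {\bf 98}, 114101 (2007).
\bibitem{JUS07} W. Just, B. Fiedler, M. Georgi, V. Flunkert, P. H\"ovel, and E. Sch\"oll, Phys. Rev. E {\bf 76}, 026210 (2007).
\bibitem{VER17} S. M. Verduyn Lunel and B. de Wolff, Electron. J. Qual. Theory Differ. Equ. {\bf 2017}, No. 91.
\bibitem{FIE08} B. Fiedler, \emph{Time-delayed feedback control: qualitative promise and quantitative constraints}, Proc. ENOC-2008, St. Petersburg (2008). The value $9$ is quoted from memory of later accounts, without comparison with the original. None of our arguments depends on it.
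\bibitem{BRO11} G. Brown, C. M. Postlethwaite, and M. Silber, Physica D {\bf 240}, 859 (2011).
\bibitem{HOO12} E. W. Hooton and A. Amann, Phys. Rev. Lett. {\bf 109}, 154101 (2012).
\bibitem{PYR13} K. Pyragas and V. Novi\v{c}enko, Phys. Rev. E {\bf 88}, 012903 (2013).
\bibitem{FLU11} V. Flunkert and E. Sch\"oll, Phys. Rev. E {\bf 84}, 016214 (2011).
\bibitem{SIE16} J. Sieber, Proc. R. Soc. A {\bf 472}, 20150593 (2016).
\bibitem{PON55} L. S. Pontryagin, Amer. Math. Soc. Transl. (2) {\bf 1}, 95 (1955).
\bibitem{MAZ21} G. Mazanti, I. Boussaada, and S.-I. Niculescu, J. Differential Equations {\bf 286}, 47 (2021).
\bibitem{WOL21} B. de Wolff and I. Schneider, Chaos {\bf 31}, 063125 (2021).
\bibitem{KAA22} M. A. Kaashoek and S. M. Verduyn Lunel, \emph{Completeness Theorems and Characteristic Matrix Functions} (Birkh\"auser, Cham, 2022).
\end{thebibliography}

\end{document}
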